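\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\overline{X}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\ETH}{\textsf{ETH}}

\begin{document}

\title[Optimal exponents on graphs of bounded clique-width]{Optimal exponents for definable subgraph problems on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a clique-width $k$-expression, \textsc{Hamiltonian Cycle} can be solved in time $n^{O(k)}$, and this exponent is optimal under the Exponential Time Hypothesis (\ETH). We show that this is one case of a general classification. Fix a minor-closed class $\cC$, and consider all problems that ask for a subgraph in $\cC$ with a property definable in counting monadic second-order logic. Let $b$ be the largest order of a tree $T$ such that $\cC$ contains arbitrarily many disjoint copies of the cone over $T$. If $b$ is finite, every such problem can be solved in time $f(k)\cdot n^{O(k^b)}$, also on weighted digraphs. Under \ETH, the exponent $k^b$ is optimal for every $b\ge1$, and if $b$ is infinite, no algorithm runs in time $f(k)\cdot n^{2^{o(k)}}$.

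In particular, \textsc{Min Leaf Out-Branching} can be solved in time $n^{O(k)}$. This answers a question of Bergougnoux, Kant\'e and Kwon and improves the bound $n^{2^{O(k)}}$. We also find the optimal exponent of \textsc{Colorful $H$-Factor} for every $2$-connected graph $H$.

The main tool is an exchange lemma. It shows that a partial solution matters only through $O(k^b)$ counters and a reachability condition.
\end{abstract}

\maketitle

\section{Introduction}

Courcelle's theorem \cite{Courcelle90} gives linear-time algorithms on graphs of bounded tree-width for all properties definable in counting monadic second-order logic with vertex and edge set quantifiers ($\mathsf{CMSO}_2$). \emph{Clique-width} \cite{CO00} is bounded on many more classes, including dense ones. The corresponding theorem of Courcelle, Makowsky and Rotics \cite{CMR00} covers only the logic $\mathsf{CMSO}_1$, which cannot quantify over edge sets. Problems that ask for a cycle, a spanning tree or a packing therefore lie outside its scope.

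Many of these problems can still be solved in time $n^{g(k)}$ when a $k$-expression is given \cite{EGW01,GHO11}. The best exponent $g$ has been studied one problem at a time. Fomin, Golovach, Lokshtanov and Saurabh \cite{FGLS14} showed that it is $\Theta(k)$ for \textsc{Edge Dominating Set}. Here and below, lower bounds assume \ETH. For \textsc{Hamiltonian Cycle}, Bergougnoux, Kant\'e and Kwon \cite{BKK20} reduced the exponent from $O(k^2)$ to $O(k)$, which matches the lower bound in \cite{FGLSZ19}. Their method was extended to undirected spanning trees with degree constraints by Bojikian, Firbas, Ganian, Hoang and Szil\'agyi \cite{BFGHS25}, and to multi-clique-width by Bergougnoux, Chekan and Kratsch \cite{BCK26}.

The exponent is not always linear. Bojikian and Kratsch \cite{BK26} recently proved that it is $\Theta(k^{d-1})$ for packing cliques of size $d\ge3$. For \textsc{Min Leaf Out-Branching}, which asks for a spanning out-tree with few leaves, Ganian, Hlin\v{e}n\'y and Obdr\v{z}\'alek \cite{GHO11} obtained the exponent $2^{O(k)}$, and it was asked in \cite{BKK20} whether $O(k)$ is possible. These results leave open what it is about a problem that determines its exponent.

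\medskip
\paragraph{\bf Our Contribution and Approach}
We show that the exponent is governed by the minors that a solution may contain.

Let $\cC$ be a nonempty minor-closed class of graphs. A \emph{$\cC$-problem} is given by a $\mathsf{CMSO}_1$ formula $\psi(\bX)$ and a $\mathsf{CMSO}_2$ formula $\varphi(\bX)$, where $\bX=(X_1,\dots,X_q)$ are vertex set variables. The input is a digraph $G$, possibly with vertex colors from a fixed finite set. For $F\subseteq E(G)$, write $G_{|F}:=(V(G),F)$. A \emph{solution} is a pair $(\bX,F)$ such that
\[
G\models\psi(\bX),\qquad G_{|F}\models\varphi(\bX),\qquad\text{and the underlying graph of $G_{|F}$ is in $\cC$.}
\]
The input also gives each vertex $v$ a table $w_v$ with entries in $\mathbb Z\cup\{-\infty\}$. The \emph{weight} of a solution is
\[
\sum_{v\in V(G)} w_v\bigl(\{i\mid v\in X_i\},\ \deg^-_F(v),\ \deg^+_F(v)\bigr).
\]
The task is to find, for each \emph{size vector} $(|X_1|,\dots,|X_q|)$, a solution of maximum weight, if one of finite weight exists. Thus vertex weights, arbitrary degree constraints and cardinality constraints are all allowed. Arithmetic on weights is counted at unit cost.

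The \emph{cone} $\widehat T$ over a tree $T$ is obtained by adding a vertex adjacent to all of $T$. Define
\[
\beta(\cC):=\sup\bigl\{|V(T)| \bigm| T\text{ is a tree and, for every $m$, the disjoint union of $m$ copies of $\widehat T$ is in }\cC\bigr\},
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a nonempty minor-closed class and let $b:=\beta(\cC)$. Suppose that the $n$-vertex input comes with a $k$-expression.
\begin{enumerate}[\rm(1)]
\item If $b<\infty$, then every $\cC$-problem can be solved in time $f(k)\cdot n^{O(k^b)}$ for a computable function $f$. If $\psi$ is identically true, the time is $n^{O(k^b)}$.
\item If $1\le b<\infty$, then some $\cC$-problem cannot be solved in time $f(k)\cdot n^{o(k^b)}$ for any computable $f$, unless \ETH\ fails.
\item If $b=\infty$, then some $\cC$-problem cannot be solved in time $f(k)\cdot n^{2^{o(k)}}$ for any computable $f$, unless \ETH\ fails.
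\end{enumerate}
\end{theorem}

The constants in the exponents depend on the problem. For undirected inputs, the bound $f(k)\cdot n^{O(k^b)}$ needs no given expression, because Kwon \cite{Kwon26} computes a $2k$-expression in time $2^{O(k^{10})}n^2$. Some values of $\beta$ are listed below.

\begin{center}
\begin{tabular}{lcl}
class $\cC$ & $\beta(\cC)$ & optimal exponent\\ \hline
bounded vertex cover number & $0$ & $O(1)$\\
forests; bounded feedback vertex number & $1$ & $\Theta(k)$\\
every block is an edge, a vertex or a cycle & $2$ & $\Theta(k^2)$\\
every component has at most $d$ vertices, $d\ge2$ & $d-1$ & $\Theta(k^{d-1})$\\
outerplanar graphs & $\infty$ & at least $2^{\Omega(k)}$
\end{tabular}
\end{center}

So every definable spanning tree problem has a linear exponent. This answers the question from \cite{BKK20}.

\begin{corollary}\label{cor:mlob}
Given a $k$-expression of a digraph, \textsc{Min Leaf Out-Branching} can be solved in time $n^{O(k)}$. Unless \ETH\ fails, it cannot be solved in time $f(k)\cdot n^{o(k)}$.
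\end{corollary}

Natural problems attain all the higher finite degrees. For a graph $H$, let $\beta(H)$ be the largest order of a tree whose cone is a minor of $H$. In \textsc{Colorful $H$-Factor}, the vertices of $G$ are colored by the vertices of $H$. One must partition $V(G)$ into copies of $H$ in which each vertex plays the role of its color.

\begin{theorem}\label{thm:factor}
For every $2$-connected graph $H$, \textsc{Colorful $H$-Factor} can be solved in time $n^{O(k^{\beta(H)})}$ given a $k$-expression, and cannot be solved in time $f(k)\cdot n^{o(k^{\beta(H)})}$ unless \ETH\ fails. If every endomorphism of $H$ is an automorphism, the same holds for the uncolored problem \textsc{$H$-Factor}.
\end{theorem}

The case $H=K_d$ gives the exponent found in \cite{BK26}. For every odd cycle, the exponent is $\Theta(k^2)$.

The outer structure of our algorithm follows \cite{BKK20}: we insert edges one at a time and keep a representative family of partial solutions. In \cite{BKK20}, representatives are justified by Kotzig's theorem on alternating Eulerian trails. We need a replacement that works for solutions with branchings and cycles.

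Consider a connected part $S$ of a partial solution. If large cones are excluded, then each component of the rest of the solution attaches to at most $b$ vertices of $S$. We call such an attachment a \emph{port}. A port is described by at most $b$ labels and a constant amount of logical information, so there are $O(k^b)$ kinds of ports. The whole solution is glued along its ports in the shape of a tree, even when it has cycles. Whether a given collection of pieces can be glued into a tree depends only on the number of ports of each kind and on a reachability condition. This last fact is essentially Esparza's criterion for the Parikh images of context-free derivations \cite{Esparza97,VSS05}.

\medskip
\paragraph{\bf Overview}
Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:ports} defines ports and partial solutions, and Section~\ref{sec:exchange} proves the exchange lemma. The algorithm is in Section~\ref{sec:algo} and the lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:app} proves Corollary~\ref{cor:mlob} and Theorem~\ref{thm:factor}. Section~\ref{sec:conclusion} lists open questions.

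\section{Preliminaries}\label{sec:prelim}

We write $[m]:=\{1,\dots,m\}$.

\medskip
\paragraph{\bf Graphs.}
Input digraphs have no loops or parallel arcs. An undirected graph is viewed as a symmetric digraph. In a subdigraph, we regard the one or two arcs between two vertices as a single \emph{edge}, which has one of three orientations. Connectivity and minors ignore orientations. An edge is \emph{available} if all its arcs belong to the input $G$.

\medskip
\paragraph{\bf Cones and bonds.}
A \emph{bond} is a pair $(U,W)$ of disjoint nonempty connected vertex sets whose union is the vertex set of a component. Its \emph{order} is the number of vertices of $U$ with a neighbor in $W$. The bond $(W,U)$ may have a different order.

\begin{lemma}\label{lem:bond}
Let $b\ge1$. A graph has the cone over some $b$-vertex tree as a minor if and only if it has a bond of order at least $b$.
\end{lemma}
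\begin{proof}
Given such a bond, partition $U$ into $b$ connected sets, each with a neighbor in $W$. Contract these sets and $W$, and keep a spanning tree on the $b$ vertices that come from $U$. Conversely, take a model of a cone. The branch set of the added vertex and the union of the other branch sets are disjoint and connected. Extend them to a bond.
\end{proof}

A graph is \emph{$b$-narrow} if all its bonds have order at most $b$. The $0$-narrow graphs are edgeless, and the $1$-narrow graphs are the forests. Cones over trees are planar, so $b$-narrow graphs have bounded tree-width \cite{RS86}. Every minor-closed class has finitely many excluded minors \cite{RS04}. It is therefore $\mathsf{CMSO}_2$-definable, and it is recognizable in polynomial time \cite{RS95}.

\begin{lemma}\label{lem:EP}
If $\beta(\cC)=b<\infty$, then there is a constant $c$ such that every graph in $\cC$ becomes $b$-narrow after deleting at most $c$ vertices.
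\end{lemma}
\begin{proof}
For each tree $T$ on $b+1$ vertices, the number of disjoint $\widehat T$-minors in a graph of $\cC$ is bounded. By the Erd\H{o}s--P\'osa property of planar minors \cite{RS86}, a bounded number of vertices meets all of them. There are finitely many such trees, and Lemma~\ref{lem:bond} applies.
\end{proof}

\medskip
\paragraph{\bf Clique-width.}
A \emph{$k$-expression} \cite{CO00} builds a digraph with labels in $[k]$ by four operations: creating a labeled vertex, taking a disjoint union, renaming a label, and adding all arcs from one label to a different label. We may assume that it has size $O(k^2n)$. Its unions form a rooted binary tree. We identify each \emph{node} of this tree with the set of vertices below it.

Let $A$ be a node with children $A_1,A_2$. The \emph{label at $A$} of $v\in A_i$ is the pair formed by $i$ and the label of $v$ just before the union. At most $\min(2k,n)$ labels occur at $A$. An edge is \emph{open at $A$} if neither child contains both its ends. Two vertices with the same label at $A$ have the same in-neighbors and out-neighbors outside their child. This gives the following.

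\begin{fact}\label{fact:move}
Take an available edge that is open at $A$, and replace each end that lies in $A$ by a vertex with the same label at $A$. The resulting edge is available and open at $A$.
\end{fact}

\medskip
\paragraph{\bf Logic.}
We use two standard results; see \cite{CE12} for both.

\begin{fact}[\cite{CMR00}]\label{fact:automaton}
From a $\mathsf{CMSO}_1$ formula $\psi(\bX)$ and $k$, one can compute a finite deterministic bottom-up tree automaton that reads a $k$-expression of $G$, with leaves marked by their colors and their membership in $\bX$, and accepts if and only if $G\models\psi(\bX)$.
\end{fact}

The state of this automaton at a node $A$ depends only on the restriction of $\bX$ to $A$. Acceptance depends on this restriction only through that state.

A \emph{terminal graph} is a multigraph with colored vertices and edges and a tuple of distinct vertices, called \emph{terminals}. To \emph{glue} it onto a tuple of distinct vertices of another graph, identify the two tuples. Identified vertices receive the colors of both, and parallel edges are kept. Fix a $\mathsf{CMSO}_2$ sentence $\Phi$. The \emph{type} of a terminal graph is the set of sentences that it satisfies, among those with at most the quantifier rank of $\Phi$ and with only the counting moduli of $\Phi$.

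\begin{fact}[\cite{Courcelle90}]\label{fact:types}
For each number of terminals there are finitely many types, and types can be computed in polynomial time on graphs of bounded tree-width. If a terminal graph $K$ is glued onto a tuple of a terminal graph $K_0$, then the type of the result, with the terminals of $K_0$, depends on $K$ only through its type.
\end{fact}

We fix one \emph{representative} terminal graph for each type.

\section{Partial solutions and ports}\label{sec:ports}

Fix a $\cC$-problem with $b:=\beta(\cC)<\infty$. We include membership in $\cC$ in the formula $\varphi$.

\begin{lemma}\label{lem:apex}
To prove Theorem~\ref{thm:main}(1), it suffices to treat the case where $b\ge1$ and $\varphi$ implies that $G_{|F}$ is $b$-narrow.
\end{lemma}
\begin{proof}
Try all sets $Z$ of at most $c$ vertices, with $c$ as in Lemma~\ref{lem:EP}, together with their in-degrees and out-degrees in the solution. There are $n^{O(1)}$ choices. Use new colors to mark each $z\in Z$, its in-neighbors in $G$ and its out-neighbors in $G$. Represent the solution arcs at $z$ by two new set variables $I_z$ and $O_z$, which hold their other ends. Let $F'$ be the set of remaining arcs.

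A $\mathsf{CMSO}_2$ formula on $G_{|F'}$ can express the following: the vertices of $Z$ are isolated, the graph is $b$-narrow, the new sets consistently describe arcs of $G$, and adding these arcs gives a digraph satisfying $\varphi$. The weight of a vertex outside $Z$ is determined by its degrees in $F'$ and its membership in the set variables. The guessed degrees of $z$ determine its new table, and we enforce them through the size vector. The formula $\psi$ is unchanged. By Lemma~\ref{lem:EP}, every solution is represented for some choice of $Z$.

If $b=0$, then $F'=\emptyset$. Process the expression bottom-up. At each node, keep one heaviest choice of sets for each combination of automaton state, type of the edgeless colored graph, and size vector. This takes time $f(k)\cdot n^{O(1)}$, and polynomial time if $\psi$ is identically true.
\end{proof}

We assume the conditions of Lemma~\ref{lem:apex} until the end of Section~\ref{sec:algo}.

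\medskip
\paragraph{\bf Rooted solutions.}
Let $(\bX,F)$ be a solution of finite weight. Add to $G_{|F}$ a new vertex $r$, and one \emph{root edge} from $r$ to each component. The vertex $r$ and the root edges have special colors, and we treat $\bX$ as vertex colors. We call the resulting graph $\Gamma$ a \emph{rooted solution}. Root edges are always available and contribute no arcs to any degree. Fact~\ref{fact:move} holds for them too.

The graph $\Gamma$ is connected. It is $b$-narrow, because root edges are cut edges and cones over trees with at least two vertices are $2$-connected. Let $\Phi$ be a $\mathsf{CMSO}_2$ sentence stating that a colored multigraph is simple and arises in this way from a digraph satisfying $\varphi$. All types refer to $\Phi$.

\medskip
\paragraph{\bf Bridges.}
Let $\Gamma$ be a rooted solution, $A$ a node, and $P$ a set of edges of $\Gamma$ inside $A$. The components of $(A,P)$ are called \emph{parts}. A \emph{bridge} of a part $S$ is either
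\begin{itemize}
\item a \emph{chord}, that is, an edge of $E(\Gamma)\setminus P$ with both ends in $S$, or
\item a component $K$ of $\Gamma-S$, together with the edges between $K$ and $S$.
\end{itemize}
The \emph{attachments} of a bridge are the vertices of $S$ incident with its edges.

\begin{lemma}\label{lem:bridge}
Every bridge has between $1$ and $b$ attachments, and each attachment is incident with at most $b$ edges of the bridge.
\end{lemma}
\begin{proof}
If a chord exists, then $\Gamma$ has a cycle, so $b\ge2$. For a component $K$, the graph $\Gamma-K$ is connected. Hence $(V(\Gamma)\setminus K,K)$ and $(K,V(\Gamma)\setminus K)$ are bonds, and both have order at most $b$.
\end{proof}

Exactly one bridge of $S$ contains $r$. We call it the \emph{upper} bridge, and the others \emph{lower} bridges. Each bridge has a \emph{lower graph}, whose terminals are the attachments. For a lower bridge, this is the bridge itself, with the colors of the attachments removed. For the upper bridge, with component $K$, it is $\Gamma-K$.

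\begin{definition}
A \emph{port} consists of a tuple of between $1$ and $b$ distinct vertices, a direction (\emph{up} or \emph{down}), a type with the same number of terminals, and a \emph{degree pair} in $\{0,\dots,b\}^2$ for each vertex of the tuple.

A port \emph{describes} a bridge if its tuple lists the attachments, it is up exactly when the bridge is upper, its type is that of the lower graph, and its degree pairs count the arcs of the bridge entering and leaving each attachment.
\end{definition}

The next definition does not refer to any full solution.

\begin{definition}\label{def:partial}
A \emph{partial solution} $\Pi$ at a node $A$ consists of subsets $X_1,\dots,X_q$ of $A$, a set $P$ of available edges forming a simple graph on $A$, and a multiset of at most $2n^2$ ports. Each port lies inside one part of $(A,P)$, and every part $S$ satisfies the following.
\begin{enumerate}[(P1)]
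\item $S$ has exactly one up port.
\item Glue onto each down port of $S$ the representative of its type. The resulting graph is simple and $b$-narrow. With the tuple of the up port as terminals, it has the type of the up port.
\end{enumerate}
The degrees of $v\in A$ in $\Pi$ are its degrees in $P$ plus its degree pairs in all ports. The \emph{weight} $w(\Pi)$ is the sum over $v\in A$ of the corresponding entries of $w_v$. We require it to be finite, where degrees outside the table have weight $-\infty$.
\end{definition}

These conditions can be checked in polynomial time by Fact~\ref{fact:types}.

A \emph{trace} of a rooted solution $\Gamma$ at $A$ consists of the restriction of $\bX$ to $A$, a set $P$ of edges of $\Gamma$ inside $A$, and one port describing each bridge of each part. We require $P$ to contain every edge of $\Gamma$ that lies inside a child of $A$. The \emph{deficit} of the trace is the number of edges of $\Gamma$ inside $A$ that are not in $P$.

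\begin{lemma}\label{lem:trace}
Every trace is a partial solution.
\end{lemma}
\begin{proof}
The graph $\Gamma$ has at most $n^2$ edges, and each end of an edge contributes to at most one port. So there are at most $2n^2$ ports. Condition (P1) is clear, and the vertices of $A$ have the same degrees in the trace as in $\Gamma$.

For (P2), replace every lower bridge of $S$ in $\Gamma$ by the representative of its type. By Fact~\ref{fact:types}, the new graph satisfies $\Phi$, so it is simple and $b$-narrow. It contains the graph in (P2) as a subgraph. By Fact~\ref{fact:types} again, that subgraph has the same type as the lower graph of the upper bridge.
\end{proof}

An \emph{edit} of a partial solution adds one edge to $P$, deletes at most two ports, and adds at most $b+b^2$ ports. A partial solution has $n^{O(1)}$ edits.

\begin{lemma}\label{lem:edit}
If a trace of $\Gamma$ has deficit $d>0$, then one of its edits is a trace of $\Gamma$ with deficit $d-1$.
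\end{lemma}
\begin{proof}
Add to $P$ a missing edge $e$ of $\Gamma$ inside $A$. If $e$ is a chord, only its own port disappears. Otherwise $e$ joins two parts $S_1$ and $S_2$. Let $K$ be the component of $\Gamma-S_1$ containing $S_2$.

The bridge of $S_1$ containing $S_2$ and the bridge of $S_2$ containing $S_1$ disappear. Every other bridge of $S_1$ or $S_2$ is a bridge of $S_1\cup S_2$, and the same port describes it. The new bridges are the other edges between $S_1$ and $S_2$, and the components of $\Gamma-(S_1\cup S_2)$ adjacent to both parts. By Lemma~\ref{lem:bridge}, there are at most $b^2$ such edges. Each such component contains a vertex of $K$ with a neighbor in $S_1$. Since $(K,V(\Gamma)\setminus K)$ is a bond, there are at most $b$ such components. The bridges of the other parts do not change.
\end{proof}

\section{Exchanging partial solutions}\label{sec:exchange}

We start with the combinatorial fact that replaces Kotzig's theorem. It is a form of the criterion in \cite{Esparza97,VSS05}, and we include a proof.

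Consider a finite collection of \emph{pieces}, one of which is the \emph{root}. Every piece has a list of \emph{outputs}, and every piece except the root has one \emph{input}. Each input and output has a \emph{kind}. A \emph{wiring} is a bijection from inputs to outputs that preserves kinds. It gives each piece other than the root a \emph{parent}, namely the piece whose output is matched to its input. A wiring is an \emph{assembly} if the parent relation has no cycle, and hence forms a rooted tree.

A piece with an input of kind $\alpha$ and an output of kind $\gamma$ provides the \emph{move} $\alpha\to\gamma$. A kind is \emph{reachable} if a sequence of moves leads to it from the kind of an output of the root.

\begin{lemma}\label{lem:assembly}
An assembly exists if and only if each kind has equally many inputs and outputs and the kind of every input is reachable.
\end{lemma}
\begin{proof}
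Necessity is clear. For sufficiency, let the \emph{depth} of a piece be the least number of moves needed to reach the kind of its input. The root has depth $-1$. Choose a wiring with as few cycles as possible, and suppose that it has a cycle. Subject to this choice, minimize the least depth of a piece on a cycle, and let $x$ be such a piece.

Some piece $y$ of smaller depth has an output of the same kind as the input of $x$. Let $x'$ be the piece matched to this output. Then $y$ lies on no cycle, and hence neither does $x'$. Swap the outputs matched to $x$ and $x'$. This destroys the cycle through $x$ and preserves the other cycles.

A new cycle must contain $x$ or $x'$. Following parents from $x'$ now leads along the old cycle to $x$. So there is at most one new cycle, and it contains $x$ and its new parent $y$. Either the number of cycles has decreased, or a piece of smaller depth lies on a cycle. Both contradict the choice of the wiring.
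\end{proof}

Let $A$ be a node that is not a leaf. The \emph{kind} of a port at $A$ is obtained by replacing each vertex of its tuple by its label at $A$. The number of possible kinds is
\[
\kappa=O\bigl(\min(k,n)^b\bigr).
\]
A \emph{link} of a partial solution is a pair $(\alpha,\gamma)$ such that some part has an up port of kind $\alpha$ and a down port of kind $\gamma$.

\begin{definition}
A \emph{signature} of a partial solution $\Pi$ at $A$ consists of
\begin{itemize}
\item the state at $A$ of the automaton for $\psi$, and the sizes of the sets $X_i$,
\item the number of ports of each kind, and
\item a set of links of $\Pi$ in which no kind occurs twice as the second coordinate.
\end{itemize}
For a family $\cA$ of partial solutions at $A$, let $\reduce(\cA)$ contain, for each signature of a member of $\cA$, one heaviest member having this signature.
\end{definition}

One partial solution may have several signatures. Let $s(k)$ be the number of states of the automaton. The total number of signatures is at most
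\begin{equation}\label{eq:count}
s(k)\cdot(n+1)^q\cdot(2n^2+1)^\kappa\cdot(\kappa+1)^\kappa=s(k)\cdot n^{O(k^b)}.
\end{equation}
The restriction on the set of links is what avoids a factor $2^{\kappa^2}$ here.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $\Pi$ be a trace at $A$ of a rooted solution $\Gamma$. Then $\Pi$ has a signature $\sigma$ with the following property. For every partial solution $\Pi'$ at $A$ having the signature $\sigma$, there is a rooted solution $\Gamma'$ such that
\begin{enumerate}[\rm(a)]
\item $\Pi'$ is a trace of $\Gamma'$, with the same deficit as $\Pi$ has in $\Gamma$;
\item $\Gamma'$ has the same size vector as $\Gamma$, and $w(\Gamma')=w(\Gamma)-w(\Pi)+w(\Pi')$;
\item every trace of $\Gamma$ at a node disjoint from $A$ is a trace of $\Gamma'$, with the same deficit.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Cutting $\Gamma$ into pieces.}
Let $P$ be the edge set of $\Pi$. Contract the edges of $P$ in $\Gamma$ to obtain a connected multigraph $M$, in which each part is a vertex. The bridges of a part correspond to the blocks of $M$ containing it, where a loop counts as a block.

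Take the tree that joins each block of $M$ to its vertices, and contract all its edges at vertices outside $A$. We obtain a tree $\cT$. Its vertices are the parts and certain unions of blocks, which we call \emph{regions}. Its edges correspond to the ports of $\Pi$. Each vertex outside $A$ lies in exactly one region. Root $\cT$ at the region containing $r$. The edge from a part to its parent is then its up port.

We view a region $N$ as a graph. It has its vertices outside $A$, a private uncolored copy of the tuple of each incident port, and its edges, attached to these copies. Identifying the two tuples along every edge of $\cT$ gives back $\Gamma$. A part lies in at most one block of $N$, and the blocks of $N$ are connected to each other through vertices outside $A$. Hence each tuple of $N$ has the following property.
\begin{itemize}
\item[($*$)] Every vertex of the tuple is incident with an edge of $N$. Either $N$ is a single chord, or the tuple spans no edge and the graph obtained by deleting it and contracting each other tuple to a vertex is connected.
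\end{itemize}
The graph formed by the pieces below an edge of $\cT$ is the lower graph of the corresponding bridge. So it has the type recorded in that port.

\medskip
\emph{Choosing $\sigma$.}
Regard the parts and regions as pieces. The input of a piece is the edge to its parent, and its outputs are the edges to its children, each with the kind of its port. Then $\cT$ is an assembly, so every kind that occurs is reachable.

For each such kind that is not the kind of an output of the root, choose the last move of a shortest sequence reaching it. The chosen moves alone make all these kinds reachable. Those provided by parts are links of $\Pi$, and no two have the same second coordinate. Let $\sigma$ be the signature of $\Pi$ with this set of links.

\medskip
\emph{Building $\Gamma'$.}
Let $\Pi'$ have the signature $\sigma$. Keep the regions, and replace the parts of $\Pi$ by those of $\Pi'$. The input of a new part is its up port, and its outputs are its down ports. The numbers of inputs and outputs of each kind are unchanged, and all chosen moves are still provided. By Lemma~\ref{lem:assembly}, there is an assembly $\cT'$. Let $\Gamma'$ be the multigraph obtained by identifying the two tuples along every edge of $\cT'$.

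We claim that the graph below each edge of $\cT'$ has the type recorded in the kind of that edge. We use induction from the leaves. If the lower end of the edge is a part, the claim follows from (P2) and Fact~\ref{fact:types}. If it is a region, then the graphs glued onto its outputs have the same types as in $\Gamma$, and Fact~\ref{fact:types} applies again.

The same argument at the root shows that $\Gamma'$ has the same type as $\Gamma$. Therefore $\Gamma'\models\Phi$. In particular, no parallel edges were created, and the solution satisfies $\varphi$.

The edges of $\Gamma'$ are the edges of $\Pi'$ and the edges of the regions. In $\Gamma$, the latter are available and open at $A$. In $\Gamma'$, their ends in $A$ have been replaced by vertices with the same labels. By Fact~\ref{fact:move}, they are still available and open. The formula $\psi$ holds because $\Pi$ and $\Pi'$ give the same automaton state.

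\medskip
\emph{Proof of {\rm(a)} and {\rm(b)}.}
Let $S'$ be a part of $\Pi'$. We claim that each branch of $\cT'$ at $S'$ forms exactly one bridge of $S'$, whose attachments are the tuple of the corresponding port. We use induction on the size of the branch. The branch starts with a region. Each other tuple of this region lies in a part, which forms a connected graph together with its further branches. The claim now follows from ($*$).

The port has the correct direction and, as shown above, the correct type. Its degree pairs are correct because they belong to its kind. So $\Pi'$ is a trace of $\Gamma'$. The number of region edges with both ends in $A$ has not changed, which proves (a).

The vertices of $A$ have their degrees from $\Pi'$, and the other vertices keep their degrees. Hence $\Gamma'$ is a rooted solution with the weight stated in (b). The size vector is preserved because the signature records the sizes.

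\medskip
\emph{Proof of {\rm(c)}.}
Edges with both ends outside $A$ are unchanged. Let $S_0$ be a part of a trace at a node disjoint from $A$. It lies in a single region $N$. Both $\Gamma$ and $\Gamma'$ arise from $N$ by gluing pairwise disjoint connected graphs onto its tuples. So the bridges of $S_0$ in $\Gamma$ and $\Gamma'$ correspond to each other, with the same attachments and degree pairs.

Either $r$ lies in $N$, or in both graphs it lies in the graph glued onto the input of $N$. Thus the upper bridges correspond, and no lower graph of a bridge of $S_0$ contains the graph glued onto the input. Corresponding lower graphs therefore differ only in the graphs glued onto outputs of $N$. These have equal types, so the same ports describe corresponding bridges.
\end{proof}

\section{The algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We compute a family $\cA_A$ of partial solutions for each node $A$, in post-order.
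\begin{itemize}
\item If $A$ is a leaf, let $\cA_A$ contain all partial solutions at $A$. Only a constant number of different ports exist on one vertex, so $|\cA_A|=n^{O(1)}$.
\item If $A$ has children $A_1$ and $A_2$, form all unions of a member of $\cA_{A_1}$ and a member of $\cA_{A_2}$. Keep those that are partial solutions, and apply $\reduce$ to obtain $\cA^0$. For $0\le j<n^2$, form all edits of members of $\cA^j$, keep those that are partial solutions, and apply $\reduce$ to obtain $\cA^{j+1}$. Set $\cA_A:=\cA^0\cup\dots\cup\cA^{n^2}$.
\end{itemize}
At the end, take the sets $\bX$ and the edge set $P$ of each member of $\cA_{V(G)}$, and test whether they form a solution. For each size vector, return the heaviest solution found, with its weight computed from $\bX$ and $P$.

\medskip
\paragraph{\bf Correctness.}
Fix a size vector for which a solution of finite weight exists. Call a rooted solution \emph{optimal} if it has this size vector and maximum weight. We maintain the following invariant.
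\begin{quote}
There is an optimal $\Gamma$ such that, for every inclusion-maximal processed node $B$, the family $\cA_B$ contains a trace of $\Gamma$ with deficit $0$.
\end{quote}
Processing a leaf preserves the invariant by Lemma~\ref{lem:trace}.

Now let $A$ have children $A_1,A_2$. The union of the two traces given by the invariant is a trace $\Pi$ of $\Gamma$ at $A$. Its deficit $d$ is at most $n^2$. Let $\sigma$ be the signature from Lemma~\ref{lem:exchange}. The family $\cA^0$ contains some $\Pi'$ with this signature and $w(\Pi')\ge w(\Pi)$. By the lemma, $\Pi'$ is a trace with deficit $d$ of an optimal rooted solution $\Gamma'$. By item (c), the traces at the other maximal processed nodes are also traces of $\Gamma'$.

If $d>0$, then Lemma~\ref{lem:edit} gives an edit of $\Pi'$ that is a trace of $\Gamma'$ with deficit $d-1$. Repeating the exchange, we find in $\cA^1$ a trace with deficit $d-1$ of an optimal rooted solution, and the other traces are again preserved. After $d$ rounds, the invariant holds for $A$.

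At the node $V(G)$, a trace with deficit $0$ contains all edges of $\Gamma$ except the root edges. So the algorithm returns an optimal solution.

\medskip
\paragraph{\bf Running time.}
By \eqref{eq:count}, every family has size $s(k)\cdot n^{O(k^b)}$. We only form pairwise unions and $n^{O(1)}$ edits of each member. A partial solution can be checked in polynomial time, and its at most $(\kappa+1)^\kappa$ signatures can be listed in time $f(k)\cdot n^{O(k^b)}$. The final tests take time $f(k)\cdot n^{O(1)}$ each, by Facts~\ref{fact:automaton} and~\ref{fact:types}. There are $O(n)$ nodes and $n^2$ rounds per node, so the total time is $f(k)\cdot n^{O(k^b)}$. The factor $f(k)$ comes only from the automaton, and it is absent if $\psi$ is identically true.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In \textsc{Multicolored Clique}, we are given a graph with vertex classes $V_1,\dots,V_p$, and we ask for a clique meeting every class. Unless \ETH\ fails, this problem has no algorithm running in time $f(p)\cdot N^{o(p)}$, where each class has $N$ vertices \cite{CHKX06,Cygan15}. We identify each class with $[N]$. We may assume that $p\ge3$ and that there is an edge between every two classes.

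\medskip
\paragraph{\bf Selection scheme.}
Create one \emph{layer} for each pair $\{i,j\}\subseteq[p]$, and number the layers $1,\dots,L$. The layer of $\{i,j\}$ has $p-1$ \emph{selectors}. One of them has an \emph{option} for each edge between $V_i$ and $V_j$, and this option gives the ends of the edge as \emph{values} to the indices $i$ and $j$. For each $h\notin\{i,j\}$, another selector has $N$ options, which give the values $1,\dots,N$ to the index $h$.

Choosing one option per selector gives each index $h$ a value $a_{\ell,h}$ in each layer $\ell$. The choice is \emph{consistent} if $a_{\ell,h}$ does not depend on $\ell$. A consistent choice exists if and only if the clique exists.

Given integers $b,t$ with $t^b\ge p$, assign distinct codes $c(h)\in[t]^b$ to the indices. The \emph{tags} of $h$ are the $b$ pairs $(j,c(h)_j)$ for $j\in[b]$. There are only $bt$ tags, but the tags of an index determine it.

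\medskip
\paragraph{\bf The problem.}
One pair of formulas serves for all classes $\cC$. The input is undirected, all weights are zero, and there is one set variable $X$. The colors are \emph{selector}, \emph{option}, \emph{apex}, \emph{tree} and \emph{first}.
\begin{itemize}
\item The formula $\psi$ says that each selector has exactly one neighbor in $X$, and that a tree vertex or apex is in $X$ if and only if it is adjacent to an option in $X$.
\item The formula $\varphi$ says that $F$ is symmetric and that the non-isolated vertices of $G_{|F}$ are exactly the tree vertices and apexes in $X$. It also says that each component with an edge consists of a tree on tree vertices, one of which is colored first, and one apex adjacent to this whole tree.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $T$ be a tree on $[b]$ such that $\cC$ contains all disjoint unions of copies of $\widehat T$, and let $t^b\ge p$. In polynomial time, one can construct a colored graph $G$ and a $(2bt+b+3)$-expression of it such that $G$ has a solution if and only if the multicolored clique exists.
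\end{lemma}
\begin{proof}
Create a vertex for each selector and each option, and join each selector to its options. Suppose that an option in layer $\ell$ gives the value $a$ to the index $h$. If $\ell<L$, create $a$ copies of $T$ \emph{of index $h$}. If $\ell>1$, create $a$ apexes \emph{of index $h$}. Join all these vertices to the option.

In a copy of index $h$, all vertices are colored tree, vertex $1$ is also colored first, and vertex $j$ carries the tag $(j,c(h)_j)$. Join each apex of index $h$ in layer $\ell+1$ to all vertices of layer $\ell$ that carry a tag of $h$. An apex is then adjacent to a whole copy exactly when the copy lies in the preceding layer and has the same index.

Let $(X,F)$ be a solution. By $\psi$, the set $X$ chooses one option per selector, and it contains exactly the copies and apexes of the chosen options. Each tree in $\varphi$ lies in a single copy and contains its only first vertex. All vertices of the chosen copies are covered, so each such tree is a whole copy. Thus $F$ matches the chosen copies of index $h$ in layer $\ell$ bijectively to the chosen apexes of index $h$ in layer $\ell+1$. This gives $a_{\ell,h}=a_{\ell+1,h}$.

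Conversely, a consistent choice allows such a matching. The resulting graph $G_{|F}$ consists of disjoint copies of $\widehat T$ and isolated vertices, so it belongs to $\cC$.

To obtain the expression, build the graph layer by layer and option by option. Use $bt$ labels for the tags of the current layer and $bt$ for those of the preceding layer. Use $b$ labels for the copy or apex being created, one for the current selector, one for the current option, and one for finished vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
If $1\le b<\infty$, fix a tree $T$ that attains $\beta(\cC)$ and set $t:=\lceil p^{1/b}\rceil$. Lemma~\ref{lem:reduction} gives $k=O(p^{1/b})$ and $n=(Np)^{O(1)}$. An algorithm running in time $f(k)\cdot n^{o(k^b)}$ would solve \textsc{Multicolored Clique} in time $f'(p)\cdot N^{o(p)}$.

Suppose that $\beta(\cC)=\infty$. Every large tree has a long path or a large star as a minor. So the hypothesis of Lemma~\ref{lem:reduction} holds for all paths or for all stars. Take such a tree on $\lceil\log_2p\rceil$ vertices, and set $t:=2$. Then $k=O(\log p)$, and an exponent $2^{o(k)}$ would be $o(p)$.
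\end{proof}

\section{Out-branchings and factors}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:mlob}]
Let $\cC$ be the class of forests, let $\psi$ be identically true, and let $\varphi$ say that $G_{|F}$ is a spanning out-tree. Give a vertex weight $-1$ if its out-degree is zero, and weight $0$ otherwise. Theorem~\ref{thm:main}(1) applies with $b=1$.

The case of one leaf contains \textsc{Hamiltonian Path}. \textsc{Hamiltonian Cycle} reduces to that problem by duplicating a vertex and attaching a pendant vertex to each copy, which needs $O(1)$ more labels. The lower bound therefore follows from \cite{FGLSZ19}.
\end{proof}

The same running time allows an exact number of leaves, an arbitrary list of permitted degrees at each vertex, and any further $\mathsf{CMSO}_2$ condition on the out-tree. A cycle has feedback vertex number one, so the algorithms of \cite{BKK20} for directed and undirected Hamiltonian cycles are also special cases, up to the constant in the exponent. \textsc{Edge Dominating Set} illustrates the role of $\psi$: we ask for a smallest vertex cover $X$ that is the vertex set of a matching $F$.

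\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $b:=\beta(H)$. The minors of disjoint unions of copies of $H$ form a class $\cC$ with $\beta(\cC)=b$, because cones are connected. Both factor problems are $\cC$-problems in which $\psi$ is identically true. This proves the upper bounds.

For the lower bound, we use the selection scheme of Section~\ref{sec:lower} with $t:=\lceil p^{1/b}\rceil$. We replace $\psi$ by ring gadgets, in the style of the classical reduction to three-dimensional matching.

By Lemma~\ref{lem:bond}, $H$ has a bond $(U,W)$ of order $b$. Let $u_1,\dots,u_b$ be the vertices of $U$ with a neighbor in $W$, and set $u:=u_1$. Since $H$ is $2$-connected, $V(H)\setminus\{u\}$ can be partitioned into two connected sets $Q$ and $R$, each containing a neighbor of $u$. There is an edge between $Q$ and $R$. To \emph{join} two sets of colored vertices means to add all edges between them whose ends have colors adjacent in $H$.

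\medskip
\emph{Construction.}
If an option gives the value $a$ to the index $h$, it receives $a$ \emph{units} of index $h$. A unit contains a copy of $H$. Its copy of $u$ is the \emph{inner vertex}, and its copy of $W$ is the \emph{back}. The unit also has an \emph{outer vertex} of color $u$, joined to its copy of $U\setminus\{u\}$. That copy and the outer vertex form the \emph{front}. The front vertex of color $u_j$ carries the tag $(j,c(h)_j)$.

Join each back of index $h$ in layer $\ell+1$ to all front vertices of layer $\ell$ that carry a tag of $h$. Join all backs of layer $1$ to all fronts of layer $L$.

An option with $m$ units also receives a \emph{ring}. It consists of copies $Q_0,\dots,Q_m$ of $H[Q]$ and $R_0,\dots,R_m$ of $H[R]$, where $Q_i$ is joined to $R_i$ and $R_{i+1}$, with indices modulo $m+1$. For $i\in[m]$, join the inner vertex of the $i$th unit to $Q_i\cup R_i$, and its outer vertex to $Q_i\cup R_{i+1}$.

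A selector with $g$ options receives one \emph{token} and $g-1$ \emph{dummies}, all of color $u$. In each of its rings, join the token to $Q_0\cup R_0$ and every dummy to $Q_0\cup R_1$.

\medskip
\emph{From a factor to a clique.}
Consider a colorful factor. The neighbors of a ring outside the ring all have color $u$, and $H-u$ is connected. So a copy of $H$ that meets a ring consists of some $Q_i$, one of $R_i$ and $R_{i+1}$, and a vertex of color $u$ joined to both. These pairs form a perfect matching of the cycle $R_0Q_0R_1Q_1\cdots R_mQ_m$. There are only two such matchings:
\begin{itemize}
\item the option is \emph{on}: its ring uses the token and all inner vertices of its units;
\item the option is \emph{off}: its ring uses a dummy and all outer vertices of its units.
\end{itemize}
Each selector has one token and $g-1$ dummies, so exactly one of its options is on.

Now consider a copy of $H$ that meets no ring. Since $U$ and $W$ are connected, its vertices with colors in $U$ lie in one unit, and its vertices with colors in $W$ form one back. If it uses an inner vertex, this is the back of the same unit. Hence every unit of an option that is off uses its own back.

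If the copy uses an outer vertex of layer $\ell<L$, then its back lies in layer $\ell+1$. This back is adjacent to all $b$ tagged vertices of the front, so both have the same index. The factor therefore matches the fronts of index $h$ that are on in layer $\ell$ bijectively to the backs of index $h$ that are on in layer $\ell+1$. So the options that are on form a consistent choice.

\medskip
\emph{From a clique to a factor.}
Given a consistent choice, turn on the chosen options and match fronts to backs as above. The chosen options of layers $L$ and $1$ have the same total number of units, so their remaining fronts and backs can be matched arbitrarily. This gives a colorful factor.

\medskip
\emph{Clique-width.}
Build the graph layer by layer, selector by selector, and each ring in order together with its units. We need $2bt$ labels for the tags of two consecutive layers. The backs of layer $1$ keep one label per color until the end. The current token needs one label, and the current dummies share another. Within a ring, only $R_0$, the latest $Q_i$, the latest outer vertex and the vertices being created need labels of their own. Hence $k=2bt+O(1)=O(p^{1/b})$. The graph has $(Np)^{O(1)}$ vertices, and the lower bound follows as in Section~\ref{sec:lower}.

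Finally, the coloring of the constructed graph is a homomorphism to $H$. Suppose that every endomorphism of $H$ is an automorphism. Then the coloring restricts to an isomorphism on every subgraph isomorphic to $H$. So every $H$-factor of this graph is colorful, and the lower bound also holds without colors.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under \ETH, the definable subgraph problems over a minor-closed class $\cC$ admit a polynomial exponent if and only if $\beta(\cC)$ is finite, and the optimal degree of that polynomial is $\beta(\cC)$. No exponent strictly between two consecutive powers of $k$ is optimal for such a class.

The theorem determines the exponent of the hardest $\cC$-problems, and an individual problem may be easier. Theorem~\ref{thm:factor} settles a family of individual problems. It would be interesting to know the exponent of the uncolored \textsc{$H$-Factor} problem for every connected graph $H$. For $\beta(\cC)=\infty$ we have proved only a lower bound, and we do not know the optimal exponent in every case where one exists.

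We end with a question on the scope of the method. The exchange lemma moves edges between vertices with equal labels, so it does not preserve edge-disjointness between two different subgraphs. Does the exponent remain $O(k)$ if one asks for a fixed number of edge-disjoint forests, each with a prescribed definable property?

\begin{thebibliography}{99}

\bibitem{BCK26} B.~Bergougnoux, V.~Chekan and S.~Kratsch. Tight bounds for some W[1]-hard problems parameterized by multi-clique-width. arXiv:2604.25841, 2026.

\bibitem{BKK20} B.~Bergougnoux, M.~M.~Kant\'e and O.~Kwon. An optimal XP algorithm for Hamiltonian cycle on graphs of bounded clique-width. \emph{Algorithmica} 82, 2020. arXiv:1702.06095.

\bibitem{BFGHS25} N.~Bojikian, A.~Firbas, R.~Ganian, H.~P.~Hoang and K.~Szil\'agyi. Fine-grained complexity of computing degree-constrained spanning trees. arXiv:2503.15226, 2025.

\bibitem{BK26} N.~Bojikian and S.~Kratsch. Tight bounds for clique-packing parameterized by clique-width. arXiv:2606.31873, 2026.

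\bibitem{CHKX06} J.~Chen, X.~Huang, I.~A.~Kanj and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. System Sci.} 72, 2006.

\bibitem{Courcelle90} B.~Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85, 1990.

\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{CMR00} B.~Courcelle, J.~A.~Makowsky and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33, 2000.

\bibitem{CO00} B.~Courcelle and S.~Olariu. Upper bounds to the clique width of graphs. \emph{Discrete Appl. Math.} 101, 2000.

\bibitem{Cygan15} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

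\bibitem{Esparza97} J.~Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. \emph{Fund. Inform.} 31, 1997.

\bibitem{EGW01} W.~Espelage, F.~Gurski and E.~Wanke. How to solve NP-hard graph problems on clique-width bounded graphs in polynomial time. In \emph{WG 2001}.

\bibitem{FGLS14} F.~V.~Fomin, P.~A.~Golovach, D.~Lokshtanov and S.~Saurabh. Almost optimal lower bounds for problems parameterized by clique-width. \emph{SIAM J. Comput.} 43, 2014.

\bibitem{FGLSZ19} F.~V.~Fomin, P.~A.~Golovach, D.~Lokshtanov, S.~Saurabh and M.~Zehavi. Clique-width III: Hamiltonian cycle and the odd case of graph coloring. \emph{ACM Trans. Algorithms} 15, 2019.

\bibitem{GHO11} R.~Ganian, P.~Hlin\v{e}n\'y and J.~Obdr\v{z}\'alek. Clique-width: When hard does not mean impossible. In \emph{STACS 2011}.

\bibitem{Kwon26} O.~Kwon. An FPT 2-approximation algorithm for clique-width. arXiv:2612.33245, 2026.

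\bibitem{RS86} N.~Robertson and P.~D.~Seymour. Graph minors V: Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{RS95} N.~Robertson and P.~D.~Seymour. Graph minors XIII: The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{RS04} N.~Robertson and P.~D.~Seymour. Graph minors XX: Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.

\bibitem{VSS05} K.~N.~Verma, H.~Seidl and T.~Schwentick. On the complexity of equational Horn clauses. In \emph{CADE 2005}.

\end{thebibliography}

\end{document}
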